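\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact deformation quantization and Wigner negativity in FLRW geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We study the phase-space dynamics of a free non-relativistic particle in a Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe, without expanding in $\hbar$ or in the spatial curvature $k$. Using the balanced geodesic Weyl quantization, we obtain the Moyal equation in closed form and solve it for spherical Gaussian packets. We then settle a question left open by the semi-classical treatment, namely whether curvature makes the Wigner function negative. For $k\neq0$, no pure state has a non-negative Wigner function, so the Gaussian states of Hudson's theorem have no curved counterpart. For $k<0$, the $L^1$ norm of the Wigner function of every state, pure or mixed, grows at least exponentially in the time $\tau=\int dt/a^2$. The rate is bounded below by $\sqrt{|k|}$ times the largest difference of speeds between which the state is coherent, and this bound is attained. For Gaussian packets we determine the logarithm of the norm up to $O(\log\tau)$. For $k>0$, in contrast, some mixed states remain non-negative at all times.
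}

\maketitle

\section{Introduction}

Classical statistical mechanics describes a particle by a probability density on the cotangent bundle of its configuration space, transported by the Hamiltonian flow. Quantum mechanics admits a parallel description, in which the density becomes the Wigner function $W$ and the Liouville equation becomes the Moyal equation \cite{Wigner,Groenewold,Moyal}. Deformation quantization traces both changes to a non-commutative product of phase-space functions \cite{Bayen,Fedosov}. The function $W$ need not be positive, and the excess of $\int|W|$ over one is a standard measure of non-classicality \cite{Kenfack}.

For a free particle in Euclidean space, two facts govern this quantity. By Hudson's theorem, a pure state has $W\geq0$ if and only if it is Gaussian \cite{Hudson,Soto,Folland}. Moreover, the Moyal and Liouville equations coincide, so $\int|W|$ is conserved. Analogues of Hudson's theorem are known for finite systems \cite{Gross}, for the planar rotor \cite{Rigas} and for a class of Abelian groups \cite{Nicola}. Recently the question has been studied for $SU(1,1)$, whose phase space is itself a hyperboloid. There the coherent states have positive Wigner functions \cite{Klimov}, and Kam has reported further pure states that do \cite{Kam}. None of these results concerns a curved configuration space, and we know of no such result.

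Wigner functions on curved spaces have been constructed from coordinates \cite{Gneiting}, from harmonic analysis \cite{Alonso,Ali} and from geodesics \cite{Winter,Calzetta,Fonarev,Antonsen,Fulling,DLS}. Their transport equations are known to all orders as formal series \cite{Gneiting,Fonarev}, and the geodesic star product has been computed to fourth order in $\hbar$ \cite{DLS}. Bobadilla and Cembranos \cite{BC} considered a free particle in a FLRW universe. They truncated the Moyal equation at order $\hbar^2$, kept the terms linear in the curvature, and solved it perturbatively for a radial Gaussian distribution. Their correction suggested negative values, but only outside the range of the approximation.

Here we treat the same system exactly. Section 2 fixes the quantization, which is that of \cite{DLS}, and Section 3 gives the Moyal equation in closed form. The main results are in Sections 4 and 5, where both Euclidean facts are shown to fail. When $k\neq0$, every pure state has negative values. When $k<0$, free motion drives $\int|W|$ to infinity for every state, and we find the optimal lower bound on the rate.

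\section{Deformation quantization in spaces of constant curvature}

Let $\mathcal Q$ be the complete, simply connected, three-dimensional space of constant curvature $k$, and let $\Delta$ be its Laplacian. We write $\kappa=\sqrt{|k|}$ and
\begin{equation}
S(\ell)=\begin{cases}\sin(\kappa\ell)/\kappa,&k>0,\\ \ell,&k=0,\\ \sinh(\kappa\ell)/\kappa,&k<0,\end{cases}
\qquad J(\ell)=\frac{S(\ell)}{\ell}.
\end{equation}
A pair of points is described by its midpoint $x$ and a separation $u\in T_x\mathcal Q$,
\begin{equation}
y=\exp_x(u/2),\quad z=\exp_x(-u/2),\quad \ell=|u|.
\end{equation}
For $k\leq0$ this is a diffeomorphism from $T\mathcal Q$ onto $\mathcal Q\times\mathcal Q$. For $k>0$ it maps the region $\ell<\pi/\kappa$ onto the non-antipodal pairs, and we set $J=0$ outside that region.

Consider a variation $\delta x$, with covariant variation $Du$, and split both into parts parallel and perpendicular to $u$. After parallel transport to $x$, the Jacobi equation gives
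\begin{equation}
\delta y=\delta x_\parallel+\tfrac12Du_\parallel+S'(\ell/2)\,\delta x_\perp+\frac{S(\ell/2)}{\ell}Du_\perp ,
\end{equation}
and the same expression with $Du\to-Du$ for $\delta z$. Since $2S(\ell/2)S'(\ell/2)=S(\ell)$, we obtain
\begin{gather}
dy\,dz=J^2\,dx\,du,\label{jac}\\
|\delta y|^2-|\delta z|^2=2\,\delta x_\parallel\!\cdot\! Du_\parallel+2J\,\delta x_\perp\!\cdot\! Du_\perp .\label{split}
\end{gather}

The symbol of an operator $A$ with kernel $A(y,z)$ is
\begin{equation}\label{symbol}
A_W(x,p)=\int e^{-ip\cdot u/\hbar}J(\ell)\,A(y,z)\,du ,
\end{equation}
and the star product is $A_W\star B_W=(AB)_W$. This is the balanced geodesic Weyl calculus of Derezi\'nski, Latosi\'nski and Siemssen \cite{DLS}, anticipated by Fulling \cite{Fulling}. It commutes with isometries. The weight $J$ is fixed by (\ref{jac}) once we require
\begin{equation}\label{overlap}
\mathrm{Tr}(A^\dagger B)=(2\pi\hbar)^{-3}\int\overline{A_W}\,B_W\,dx\,dp .
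\end{equation}
This product is associative by construction. Ref.~\cite{BC} uses instead the flat Moyal exponential with covariant derivatives inserted. For a curved connection that expression generally needs curvature corrections to be associative \cite{Bayen,Fedosov}. All our statements refer to the quantization (\ref{symbol}).

For a density operator $\rho$ we define $W=(2\pi\hbar)^{-3}\rho_W$ and
\begin{equation}
F(x,u)=J(\ell)\rho(y,z),\qquad \mathcal N=\int|W|\,dx\,dp .
\end{equation}
The function $W$ is real, and it is square integrable by (\ref{overlap}). Two further properties will be needed.

\medskip
\textit{i}) $\mathcal N\in[1,\infty]$, and $\mathcal N=1$ if and only if $W\geq0$.

\medskip
\textit{ii}) If $\mathcal N<\infty$, then $F=\int We^{ip\cdot u/\hbar}dp$ almost everywhere. Hence $|F(x,u)|\leq\mu(x):=\int|W(x,p)|\,dp$.

\medskip
The second is Fourier inversion. For the first, let $g_\varepsilon(u)$ be the normalized Gaussian of width $\varepsilon$. Parseval's identity in each fibre gives
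\begin{equation}
\int dx\int We^{-\varepsilon^2|p|^2/2\hbar^2}dp=\int Fg_\varepsilon\,dx\,du .
\end{equation}
The geodesic flow acts on $L^2$ of the unit tangent bundle as a strongly continuous unitary group. Applying this to each eigenfunction of $\rho$, the right side converges absolutely and tends to $\mathrm{Tr}\rho=1$ as $\varepsilon\to0$. Thus $\int W=1$ whenever $W$ is integrable or non-negative, which proves \textit{i}).

\section{FLRW geometries}

We write the spacetime metric as $ds^2=dt^2-a^2(t)\,g$, where $g$ is the metric of $\mathcal Q$. As in \cite{BC}, the Hamiltonian is $H=|p|^2/2ma^2$, and the scale factor is absorbed into the time variable,
\begin{equation}
d\tau=dt/a^2(t).
\end{equation}
The operator with symbol $|p|^2$ is $\hbar^2(-\Delta+k)$, because $J=1-k\ell^2/6+O(\ell^4)$. The Moyal equation is therefore the symbol of
\begin{equation}\label{vN}
m\,\partial_\tau\rho(y,z)=\frac{i\hbar}{2}(\Delta_y-\Delta_z)\,\rho(y,z).
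\end{equation}
It can be computed without any expansion, in three steps.

\medskip
1) The operator $\Delta_y-\Delta_z$ is the Laplacian of the indefinite metric (\ref{split}). Its volume element is $J^2dx\,du$. Its inverse pairs horizontal with vertical directions through the matrix
\begin{equation}
\begin{split}
A^{ij}&=\delta^{ij}+B(\ell^2)\,(\ell^2\delta^{ij}-u^iu^j),\\
B(\ell^2)&=\frac{1}{\ell^2}\Big(\frac{\ell}{S(\ell)}-1\Big),
\end{split}
\end{equation}
which equals $1$ along $u$ and $1/J$ on the perpendicular plane. Let $\nabla$ be the horizontal derivative and $\partial_i=\partial/\partial u^i$. These commute, and $\nabla$ annihilates $u$. The divergence form of the Laplacian then reads
\begin{equation}
\Delta_y-\Delta_z=2A^{ij}\partial_i\nabla_j+J^{-2}\partial_i(J^2A^{ij})\nabla_j .
\end{equation}

2) When we substitute $\rho=F/J$, the derivatives of $J$ cancel. Since $\partial_iA^{ij}=-2Bu^j$, we are left with
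\begin{equation}\label{MoyalF}
m\,\partial_\tau F=i\hbar\,\big(A^{ij}\partial_i-Bu^j\big)\nabla_jF .
\end{equation}

3) The Fourier transform in the fibre commutes with $\nabla$, and it replaces $\partial_u$ by $ip/\hbar$ and $u$ by $i\hbar\partial_p$. To order the factors we use
\begin{align*}
\Delta_p\,(p\cdot\nabla)&=(p\cdot\nabla)\Delta_p+2\,\partial_p\!\cdot\!\nabla,\\
\partial_p^i\partial_p^j\,p_i\nabla_j&=(p\cdot\partial_p+4)\,\partial_p\!\cdot\!\nabla .
\end{align*}

\medskip
The result is the exact Moyal equation
\begin{equation}\label{Moyal}
\begin{split}
&m\,\partial_\tau W+p\cdot\nabla W=\hbar^2B(-\hbar^2\Delta_p)\,\mathcal DW,\\
&\mathcal D=(p\cdot\nabla)\Delta_p-(p\cdot\partial_p+1)\,\partial_p\!\cdot\!\nabla .
\end{split}
\end{equation}
It holds for smooth kernels, and otherwise in the sense of distributions. The operator $B(-\hbar^2\Delta_p)$ is multiplication by $B(\ell^2)$ in the $u$ representation, restricted to $\ell<\pi/\kappa$ when $k>0$.

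The left side of (\ref{Moyal}) is the Liouville operator, and the right side vanishes for $k=0$. Every order in $\hbar$ can be read from $B=k/6+7k^2\ell^2/360+\dots$, the first correction being $\hbar^2k\,\mathcal DW/6$. For $k<0$, the integral $\int_0^\infty\sin(q\ell)\,d\ell/\sinh\ell=\frac\pi2\tanh\frac{\pi q}{2}$ turns the right side into a convolution,
\begin{equation}
\hbar^2B(-\hbar^2\Delta_p)f(p)=-\int\frac{f(p-q)\,d^3q}{2\pi|q|\,(e^{\pi|q|/\hbar\kappa}+1)} .
\end{equation}

Our $\hbar^2$ term differs from the one printed in Appendix A of \cite{BC}. The latter contains only momentum derivatives, three in each term, with coefficients quadratic in $p$. It is thus odd under $p\to-p$. This map is induced on $T_x^*\mathcal Q$ by the geodesic reflection at $x$, which is an isometry, so such a term cannot occur in an isometry-covariant quantization.

Spherically symmetric solutions are explicit. Let $r$ be the geodesic distance from a point $o$, and write
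\begin{equation}\label{radial}
\psi=\frac{\chi(r)}{\sqrt{4\pi}\,S(r)},
\end{equation}
with $\chi$ extended as an odd function. As is well known, $-\Delta+k$ acts on $\chi$ as $-\partial_r^2$, so $\chi$ obeys the free Schr\"odinger equation on a line. The normalizable counterpart of the packet of \cite{BC}, with width $\sigma$ and radial momentum $p_0\geq0$, is
\begin{equation}\label{packet}
\begin{split}
\chi(r,\tau)=\frac{C}{\sqrt\zeta}\,\frac{\sin(p_0r/\hbar\zeta)}{p_0}
\exp\Big[-\frac1\zeta\Big(\frac{r^2}{4\sigma^2}+\frac{ip_0^2\tau}{2m\hbar}\Big)\Big],
\end{split}
\end{equation}
where $\zeta=1+i\hbar\tau/2m\sigma^2$ and the case $p_0=0$ is taken as a limit. Its width at time $\tau$ is $\sigma_\tau=\sigma|\zeta|$. For $k>0$ one sums (\ref{packet}) over the images $r+2\pi n/\kappa$. Inserting $\rho(y,z)=\psi(y)\overline{\psi(z)}$ in (\ref{symbol}) gives an exact solution of (\ref{Moyal}) for all $\tau$. For $k=p_0=0$ it is the usual Gaussian, which is positive at all times.

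\section{The Wigner function of pure states for curved FLRW geometries}

In this section we prove the following statement, which requires no regularity, decay or symmetry of the state.

\medskip
\textit{If $k\neq0$, the Wigner function of every normalized $\psi\in L^2(\mathcal Q)$ is negative on a set of positive measure.}

\medskip
In all the proofs below we use units with $\hbar=m=\kappa=1$. Suppose that $W\geq0$. By properties \textit{i}) and \textit{ii}), for almost every $x$ the function $F(x,\cdot)$ agrees almost everywhere with a continuous positive-definite function. Such a function remains positive definite when restricted to a line through the origin.

Write $x=\gamma(s)$ and $u=\ell\gamma'(s)$, with $\gamma$ an oriented unit-speed geodesic. By Liouville's theorem, $dx\,du=\ell^2d\gamma\,ds\,d\ell$, where $d\gamma$ is the invariant measure on geodesics. Fubini's theorem then provides a geodesic for which $\phi=\psi\circ\gamma$ is non-zero and square integrable (over one period if $k>0$), and
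\begin{equation}\label{slice}
J(\ell)\,\phi(s+\ell/2)\,\overline{\phi(s-\ell/2)}=\Phi(s,\ell)
\end{equation}
for almost all $(s,\ell)\in\mathbb R^2$. Here $\Phi(s,\cdot)$ is continuous and positive definite for almost every $s$, and $\Phi(\cdot,0)$ is locally integrable. We show that this is impossible.

Consider first $k=-1$. The reciprocal of $J$ is positive definite, since
\begin{equation}
\frac{\ell}{\sinh\ell}=\frac\pi4\int\frac{e^{iq\ell}\,dq}{\cosh^2(\pi q/2)} .
\end{equation}
Hence so is the product $\Phi/J$, and the ordinary one-dimensional Wigner function of $\phi$ is non-negative. By Hudson's theorem in $L^2(\mathbb R)$ \cite{Hudson,Folland}, $\phi$ is the exponential of a quadratic polynomial. Therefore
\begin{equation}
\Phi(s,\ell)=|\phi(s)|^2\,e^{-\alpha\ell^2+i\beta(s)\ell}\,\frac{\sinh\ell}{\ell},
\end{equation}
with $\alpha>0$ and $\beta(s)$ real. We now use the classical fact that an entire characteristic function has no imaginary zeros \cite{Lukacs}. In the present case $\Phi(s,\ell)=\int w(q)e^{iq\ell}dq$, where $w\geq0$ is non-zero and has Gaussian decay, so the representation extends to complex $\ell$. At $\ell=i\pi$ it gives $0=\int w(q)e^{-\pi q}dq$, a contradiction.

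For $k=1$ the function $1/J$ has a pole and a different argument is needed. Now $\phi$ is $2\pi$-periodic and $J(\ell)=0$ for $|\ell|\geq\pi$. We proceed in four steps.

\medskip
1) \textit{$\phi$ is continuous.} Multiplying (\ref{slice}) by a continuous, compactly supported function $\vartheta(z)$ and integrating, we find for almost every $y\in\mathbb R$
\begin{equation}
\begin{split}
\phi(y)\int J(y-z)&\overline{\phi(z)}\vartheta(z)\,dz\\
&=2\int\Phi(s,2y-2s)\,\vartheta(2s-y)\,ds .
\end{split}
\end{equation}
Both integrals are continuous in $y$, the second by dominated convergence, since $|\Phi(s,\ell)|\leq\Phi(s,0)$. At any given $y$, the first is non-zero for some $\vartheta$. Thus $\phi$ has a continuous representative. With this choice, the left side of (\ref{slice}) is positive definite in $\ell$ for every $s$, and we take it as the definition of $\Phi$.

\medskip
2) \textit{If two points of $U=\{\phi\neq0\}$ are closer than $\pi$, the segment between them lies in $U$.} The inequality $|\Phi(s,\ell)|\leq|\phi(s)|^2$ shows that their midpoint lies in $U$; this use of positive definiteness follows Gross \cite{Gross}. By iteration, all dyadic points of the segment lie in $U$. Since $U$ is open, the same holds for small translates of the segment, and the claim follows.

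\medskip
3) \textit{No two points of $U$ are at distance $\pi$.} Suppose that $s_0\pm\pi/2\in U$. Then $s\pm\pi/2\in U$ for all $s$ in a closed interval around $s_0$, and this interval lies in $U$ by step 2. For large $C$, the function $\log|\phi(s)|+C(s-s_0)^2$ attains its minimum over the interval at an interior point $s$. At that point, for small $\ell$,
\begin{equation}
|\Phi(s,\ell)/\Phi(s,0)|^2\geq J(\ell)^2e^{-C\ell^2}=1-O(\ell^2).
\end{equation}
The left side is the characteristic function of $X-X'$, where $X$ and $X'$ are independent with characteristic function $\Phi(s,\cdot)/\Phi(s,0)$. By Fatou's lemma $X-X'$ has a finite second moment, and hence so does $X$. It follows that $\Phi(s,\cdot)$ is differentiable on the whole line. However, at $\ell=\pi$ its right derivative is zero, while its left derivative is $-\phi(s+\pi/2)\overline{\phi(s-\pi/2)}/\pi\neq0$.

\medskip
4) By step 3, each component of $U$ is an interval of length at most $\pi$. Let $\phi_0$ be equal to $\phi$ on one component and zero elsewhere. Then $\phi_0$ is continuous and compactly supported. By step 2, the function
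\begin{equation}\label{compact}
\frac{\sin\ell}{\ell}\,\phi_0(s+\ell/2)\,\overline{\phi_0(s-\ell/2)},\qquad\ell\in\mathbb R,
\end{equation}
equals $\Phi(s,\ell)$ when $s$ is in that component, and it vanishes otherwise. It is therefore positive definite in $\ell$ for every $s$. We show in Appendix A that this forces $\phi_0=0$, which completes the proof.

\medskip
Free evolution preserves purity, so the packet (\ref{packet}) has negative values at every time, however small $|k|\neq0$ may be.

\section{The Wigner function for open FLRW geometries}

For $k<0$ much more can be said. Let
\begin{equation}
V=\frac\hbar m\sqrt{-\Delta+k}
\end{equation}
be the speed operator, with spectral projections $E(I)$. We define
\begin{equation}
v(\rho)=\sup\{\mathrm{dist}(I,I'):E(I)\rho E(I')\neq0\},
\end{equation}
where $I$ and $I'$ range over compact intervals. This conserved quantity is the largest difference of speeds between which $\rho$ is coherent. Writing $\mathcal N(\tau)$ for the norm of the evolved Wigner function, we prove the following.

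\medskip
\textit{a}) \textit{Every density operator has $v(\rho)>0$, and}
\begin{equation}\label{growth}
\liminf_{|\tau|\to\infty}\frac{\log\mathcal N(\tau)}{|\tau|}\geq\kappa\,v(\rho).
\end{equation}

\textit{b}) \textit{For every pure state, the left side of (\ref{growth}) is $+\infty$.}

\medskip
\textit{c}) \textit{For the packet (\ref{packet}), as $|\tau|\to\infty$,}
\begin{equation}\label{law}
\log\mathcal N(\tau)=\kappa^2\sigma_\tau^2+\frac{\kappa p_0|\tau|}{m}+O(\log|\tau|).
\end{equation}

\textit{d}) \textit{For every $v\in(0,\infty)$ there is a mixed state with $v(\rho)=v$ and $\log\mathcal N(\tau)/|\tau|\to\kappa v$. The bound (\ref{growth}) is thus optimal.}

\medskip
These results rest on two inequalities. By property \textit{ii}), $J(\ell)|\rho(y,z)|\leq\mu(x)$ almost everywhere. At fixed $y$, the midpoint $x$ lies at distance $\ell/2$ in the direction of $z$, so polar coordinates give $dx=dz/(8\cosh^2(\ell/2))$. Integrating over $x$, we obtain
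\begin{equation}\label{lower}
\mathcal N\geq\int|\rho(y,z)|\,\frac{\tanh(\ell/2)}{4\ell}\,dz\geq\int\frac{|\rho(y,z)|}{8+4\ell}\,dz .
\end{equation}
This holds for almost every $y$ and, by Fatou's lemma, for every $y$ if the kernel is continuous.

The second inequality applies to kernels of the form $\rho(y,z)=R(r_1,r_2)/(4\pi\sinh r_1\sinh r_2)$, where $r_1,r_2$ are the distances of $y,z$ from $o$, and $R$ is smooth and odd in each variable. We show in Appendix B that
\begin{equation}\label{upper}
\mathcal N\leq C\sup_{r_1,r_2\geq0}(1+r_1+r_2)^6e^{|r_1-r_2|}\max_{|\alpha|\leq6}|\partial^\alpha R| ,
\end{equation}
with an absolute constant $C$. Coherence between two radii is thus weighted by the exponential of their difference. In the rest of this section, $c$ and $C$ denote positive constants independent of $\tau$.

\medskip
We begin with \textit{a}). On functions of the form (\ref{radial}), $V$ acts as the modulus of the one-dimensional momentum. Radial functions about all possible centres span a dense subspace of $L^2(\mathcal Q)$, since they contain approximate identities. In particular, $V$ has no eigenvectors. If $v(\rho)$ were zero, $\rho$ would commute with every $E(I)$. A finite-dimensional eigenspace of $\rho$ would then contain an eigenvector of $V$. Hence $v(\rho)>0$.

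Take $I=[v_1,v_2]$ and $I'=[v_3,v_4]$, with $v_2<v_3$ and $E(I)\rho E(I')\neq0$. By density there are functions $\psi_1=E(I)\psi_1$ and $\psi_2=E(I')\psi_2$, each radial about some centre, with $\langle\psi_1,\rho\psi_2\rangle\neq0$. This matrix element is unchanged when $\psi_1$, $\psi_2$ and $\rho$ are all evolved.

On a line, a free solution satisfies \cite[Thm.~IX.31]{RS}
\begin{equation}
\big\|\chi(r,\tau)-(i\tau)^{-1/2}e^{ir^2/2\tau}\hat\chi(r/\tau,0)\big\|_{L^2(dr)}\to0 ,
\end{equation}
where $\hat\chi$ is the unitary Fourier transform. Let $\psi_1'$ be the restriction of $\psi_1(\tau)$ to the ball $r\leq v_2|\tau|$. Let $\psi_2'$ be the restriction of $\psi_2(\tau)$ to the shell $v_3|\tau|\leq r\leq v_4|\tau|$. Each radius is measured from the corresponding centre. Both restrictions change the function by $o(1)$ in $L^2$, so $|\langle\psi_1',\rho(\tau)\psi_2'\rangle|\geq c$ for large $|\tau|$. Furthermore,
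\begin{equation}
\|\psi_1'\|_{1}\leq Ce^{v_2|\tau|},\qquad\|\psi_2'\|_\infty\leq Ce^{-v_3|\tau|}.
\end{equation}
The first bound is the Cauchy-Schwarz inequality on a ball of volume at most $Ce^{2v_2|\tau|}$. The second follows from (\ref{radial}), because $\hat\chi_2$ is integrable and so $\chi_2(r,\tau)$ is uniformly bounded. On the two supports $\ell\leq C|\tau|$, and (\ref{lower}) gives
\begin{equation}
c\leq C|\tau|\,\mathcal N(\tau)\,\|\psi_1'\|_1\|\psi_2'\|_\infty .
\end{equation}
Therefore $\mathcal N(\tau)\geq c\,|\tau|^{-1}e^{(v_3-v_2)|\tau|}$, which proves \textit{a}).

\medskip
For \textit{b}) we may assume that $\mathcal N$ is finite at some time, and we let $\psi$ be the state at that time. Choose a centre $o$ about which the spherical average of $\psi$ is non-zero, and write this average as in (\ref{radial}). Inequality (\ref{lower}), used at a point $y$ with $\psi(y)\neq0$, gives
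\begin{equation}
\int_0^\infty|\chi(r)|\,\frac{\sinh r}{1+r}\,dr<\infty .
\end{equation}
Then $\hat\chi$ is real analytic and cannot vanish on an interval. Spherical averaging commutes with $V$, so $E(I)\psi\neq0$ for every interval $I\subset[0,\infty)$ of positive length. Thus $v(\rho)=\infty$, and \textit{a}) applies.

\medskip
We turn to \textit{c}). For $p_0=0$ we have
\begin{equation}
|\psi|=(2\pi\sigma_\tau^2)^{-3/4}\,\frac{r}{\sinh r}\,e^{-r^2/4\sigma_\tau^2}.
\end{equation}
The first integral in (\ref{lower}) is elementary at $y=o$, since $\sinh r\tanh(r/2)=\cosh r-1$. With units restored, it yields
\begin{equation}\label{finite}
\mathcal N(\tau)\geq\frac{e^{\kappa^2\sigma_\tau^2}-1}{2\sqrt2\,\kappa^2\sigma_\tau^2}\qquad\text{for every }\tau .
\end{equation}

For $p_0>0$, (\ref{packet}) is a difference of two Gaussians. Up to a common constant, their moduli are $|\zeta|^{-1/2}e^{-(r\mp p_0|\tau|)^2/4\sigma_\tau^2}$. Setting $r_*=p_0|\tau|+2\sigma_\tau^2$, we have
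\begin{equation}\label{square}
r-\frac{(r-p_0|\tau|)^2}{4\sigma_\tau^2}=\sigma_\tau^2+p_0|\tau|-\frac{(r-r_*)^2}{4\sigma_\tau^2}.
\end{equation}
For $r\geq r_*$ the ratio of the two moduli is at most $e^{-2p_0|\tau|}$. Also $|\psi(o,\tau)|\geq c|\zeta|^{-3/2}$, by (\ref{packet}). Keeping only the shell $r_*\leq r\leq r_*+1$ in (\ref{lower}) at $y=o$, we obtain $\mathcal N\geq|\tau|^{-C}e^{\sigma_\tau^2+p_0|\tau|}$ for large $|\tau|$.

Conversely, for all $p_0\geq0$, $r\geq0$ and $n\leq6$,
\begin{equation}
|\partial_r^n\chi|\leq C(1+r)^{7}e^{-(r-p_0|\tau|)^2/4\sigma_\tau^2}.
\end{equation}
We insert $R=\chi(r_1)\overline{\chi(r_2)}$ in (\ref{upper}) and apply (\ref{square}) to the larger radius. This gives $\mathcal N\leq|\tau|^Ce^{\sigma_\tau^2+p_0|\tau|}$, and (\ref{law}) follows.

\medskip
Finally, we prove \textit{d}). Let $w\geq0$ be an even Schwartz function such that $\hat w$ has support $[-v,v]$. For example, $\hat w$ can be the convolution square of an even non-negative bump with support $[-v/2,v/2]$. Up to normalization, let
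\begin{equation}
\begin{split}
R(r_1,r_2)&=\int w(b)\,\chi_b(r_1)\chi_b(r_2)\,db,\\
\chi_b(r)&=e^{-(r-b)^2/4}-e^{-(r+b)^2/4}.
\end{split}
\end{equation}
In terms of the speeds $\lambda_1,\lambda_2\geq0$, this kernel is proportional to $e^{-\lambda_1^2-\lambda_2^2}[\hat w(\lambda_1-\lambda_2)-\hat w(\lambda_1+\lambda_2)]$. Hence $v(\rho)=v$. A Gaussian integration shows that, at time $\tau$, $R$ is a constant multiple of the part odd in both variables of
\begin{equation}
K=\int\hat w(\xi)\,e^{-\xi^2/2}\,e^{i\xi(r_1+r_2)/2}\,e^{-(r_1-r_2-\tau\xi)^2/8}\,d\xi .
\end{equation}
Put $d=|r_1-r_2|$. Six integrations by parts give, for $|\alpha|\leq6$ and all real $r_1,r_2$,
\begin{equation}
|\partial^\alpha K|\leq C\,\frac{(1+|\tau|+d)^C}{(1+|r_1+r_2|)^{6}}\;e^{-(d-v|\tau|)_+^2/8}.
\end{equation}
Since $\big||r_1|-|r_2|\big|\leq d$ and $|r_1|+|r_2|\leq|r_1+r_2|+d$, inequality (\ref{upper}) gives $\mathcal N\leq C(1+|\tau|)^Ce^{v|\tau|}$. Together with \textit{a}), this proves \textit{d}).

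\medskip
Appendix C constructs mixed states with $W>0$ in both curved geometries. For $k<0$, statement \textit{a}) shows that they lose their positivity, so free motion creates negativity and does not merely amplify it. For $k>0$ they can be chosen stationary, so \textit{a}) has no analogue there.

If $\int^\infty dt/a^2$ converges, as it does for $a\propto t^\alpha$ with $\alpha>1/2$, the asymptotic regime of \textit{a})--\textit{d}) is not reached at late times. The bound (\ref{finite}) still applies, and so does the following statement.

\medskip
\textit{For $k\neq0$, any scale factor and any pure state, the infimum of $\mathcal N$ over all times is strictly greater than one.}

\medskip
Indeed, $W$ depends continuously on $\tau$ in $L^2$ by (\ref{overlap}), so $\mathcal N(\tau)$ is lower semicontinuous by Fatou's lemma. For $k<0$ it diverges as $|\tau|\to\infty$. For $k>0$ it is periodic, since $-\Delta+k$ has eigenvalues $kn^2$ with $n=1,2,\dots$. In both cases its infimum over $\tau\in\mathbb R$ is attained or infinite, and it exceeds one by Section 4.

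\section{Conclusions}

On the spatial sections of a FLRW universe, the Moyal equation of a free particle can be summed to all orders. All quantum corrections are generated by a single function $B$ and a single operator $\mathcal D$. Working exactly also decides the sign question raised in \cite{BC}, and the answer distinguishes the three geometries. In a flat universe, Gaussian states are positive and negativity is conserved. In a closed universe, every pure state has negative values and the negativity is periodic in $\tau$, while some mixed states stay positive. In an open universe, every pure state has negative values and no state stays positive for all $\tau$. The growth is then at least exponential, with the optimal bound (\ref{growth}), and it follows (\ref{law}) for Gaussian packets.

These results have three limitations. They concern the geodesic Wigner function singled out by (\ref{overlap}), and other definitions may have different positivity properties. They concern a non-relativistic particle on simply connected sections. Finally, the large growth comes from coherence over distances beyond the curvature radius, and rapid expansion cuts it off by bounding $\tau$. For packets much smaller than that radius we have shown that the negativity is non-zero, but we have not determined its size. That estimate, and the extension to variable curvature, remain open.

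\appendix

\section*{Appendix A: Compactly supported states in the closed geometry}

Let $\phi_0\neq0$ be continuous and supported in an interval of length at most $\pi$, and suppose that (\ref{compact}) is positive definite in $\ell$ for every $s$. We normalize $\int|\phi_0|=1$ and set
\begin{equation}
f(\xi)=\int\phi_0(y)e^{-i\xi y}dy,\qquad M(p)=\sup_{|\xi|\geq p}|f(\xi)| .
\end{equation}
We show that $M$ decays exponentially. Then $\phi_0$ is real analytic and compactly supported, which is a contradiction.

\medskip
1) Consider
\begin{equation}
\begin{split}
K(\xi,\eta)&=\iint\frac{\sin(y-z)}{y-z}\,\phi_0(y)\overline{\phi_0(z)}\,e^{-i\xi y+i\eta z}dy\,dz\\
&=\frac12\int_{-1}^1f(\xi+q)\overline{f(\eta+q)}\,dq .
\end{split}
\end{equation}
Put $\nu=(\xi+\eta)/2$. In the variables $(s,\ell)$, the first line equals $\int e^{-i(\xi-\eta)s}w(s,\nu)\,ds$, where $w\geq0$ is the Fourier transform of (\ref{compact}) in $\ell$. Hence
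\begin{equation}
|K(\xi,\eta)|\leq K(\nu,\nu)\leq M(|\nu|-1)^2 .
\end{equation}

2) The function $h(q)=K(\xi+q,\eta+q)$ satisfies $|h^{(n)}|\leq\pi^n$, because $|y-z|\leq\pi$ on the support. On $[-1,1]$ it also satisfies $|h|\leq M(|\nu|-2)^2$. Its Taylor polynomial $P$ of degree $n-1$ at the origin is therefore bounded on $[-1,1]$ by $M(|\nu|-2)^2+\pi^n/n!$. Bernstein's inequality, $|P'(0)|\leq\deg P\,\max_{[-1,1]}|P|$, gives for $n\geq2$
\begin{equation}\label{bern}
\begin{split}
&\big|f(\xi+1)\overline{f(\eta+1)}-f(\xi-1)\overline{f(\eta-1)}\big|\\
&\qquad=2|h'(0)|\leq2n\big[M(|\nu|-2)^2+\pi^n/n!\big].
\end{split}
\end{equation}

3) The vectors $(f(\eta+1),f(\eta-1))$, $\eta\in\mathbb R$, span $\mathbb C^2$. Otherwise $(\alpha e^{-iy}+\beta e^{iy})\phi_0(y)$ would vanish identically for some $(\alpha,\beta)\neq0$. Fix two values of $\eta$ that give a basis, and solve the two instances of (\ref{bern}) for $f(\xi+1)$. We obtain constants $C,D>0$ such that
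\begin{equation}
M(2p+D)\leq Cn\big[M(p)^2+\pi^n/n!\big]
\end{equation}
for all $p\geq0$ and $n\geq2$.

\medskip
4) Choose $n_0\geq4$ such that $\pi^n/n!\leq e^{-2n}$ and $2Cn\leq e^{\sqrt n-1}$ for all $n\geq n_0$. For such $n$,
\begin{equation}
M(p)\leq e^{-n}\ \Longrightarrow\ M(2p+D)\leq e^{-\lceil2n-\sqrt n\,\rceil}.
\end{equation}
By the Riemann-Lebesgue lemma, $M(q_0)\leq e^{-n_0}$ for some $q_0\geq0$. Iterating gives $M(q_i)\leq e^{-n_i}$, with $q_i\leq2^i(q_0+D)$ and $n_{i+1}\geq2n_i(1-1/(2\sqrt{n_i}))$. In particular $n_i\geq(3/2)^in_0$, so $\prod_i(1-1/(2\sqrt{n_i}))>0$ and $n_i\geq c\,2^i$ for some $c>0$. Since $M$ is non-increasing, it decays exponentially.

\section*{Appendix B: Upper bound for spherically symmetric states}

Let $\Lambda$ be the supremum in (\ref{upper}). We write $\lesssim$ and $\asymp$ for bounds with absolute constants.

\medskip
1) Put $c_i=\cosh r_i$ and $\rho(y,z)=h(c_1,c_2)$. We have $\partial/\partial c=(\sinh r)^{-1}\partial_r$. Near $r=0$, dividing an odd function by $\sinh r$ costs one derivative. Six derivatives of $R$ thus control two of $h$, and for $\alpha+\beta\leq2$,
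\begin{equation}
c_1^\alpha c_2^\beta\,|\partial_{c_1}^\alpha\partial_{c_2}^\beta h|\lesssim\Lambda\,(1+r_1+r_2)^{-6}e^{-2\max(r_1,r_2)}.
\end{equation}
Take a smooth $\theta$, compactly supported in $(1/e,e)$, with $\sum_{n\geq0}\theta(e^{-n}c)=1$ for $c\geq1$. Using it in both variables, we write $h=\sum_{n,l\geq0}H_{nl}(e^{-n}c_1,e^{-l}c_2)$. The symmetry $u\to-u$ lets us assume $n\geq l$, and then
\begin{equation}
\|H_{nl}\|_{C^2}\lesssim\Lambda(1+n)^{-6}e^{-2n}.
\end{equation}

2) Fix $x$ at distance $r$ from $o$. In this appendix, $u_\parallel$ and $u_\perp$ are the components of $u$ along and across the outward radial direction. The law of cosines gives
\begin{equation}\label{cosines}
c_{1,2}=\cosh r\cosh(\ell/2)\pm\sinh r\sinh(\ell/2)\,u_\parallel/\ell .
\end{equation}
On the support of the $(n,l)$ term we have $\cosh r\cosh(\ell/2)\leq e^{n+1}$, so $r+\ell/2\leq n+3$. Consequently the $u$-derivatives of order at most two of $c_1$ and $c_2$ are $\lesssim e^n$, and those of $J$ are $\lesssim e^{2n-2r}$.

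\medskip
3) Let $\delta=e^{(l-n)/2}\leq1$, and use the variable $\tilde u=(u_\parallel,u_\perp/\delta)$. We claim that on the support $|\tilde u|\lesssim1+n$, and that the $\tilde u$-derivatives of order at most two of $c_2$ are $\lesssim e^l$. For $n-l\leq3$ this follows from step 2.

For $n-l\geq4$ we have $c_1/c_2\geq e^2$, and hence $\ell\geq r_1-r_2\geq2$. Also $c_1-c_2\asymp e^n$, so (\ref{cosines}) gives $u_\parallel>0$ and $\sinh r\sinh(\ell/2)\asymp e^n$. Now write
\begin{equation}
\begin{split}
c_2&=\cosh(r-\ell/2)+\delta^2|\tilde u_\perp|^2\,T,\\
T&=\frac{\sinh r\sinh(\ell/2)}{\ell(\ell+u_\parallel)} .
\end{split}
\end{equation}
Here $T\asymp e^n/\ell^2$, and its first two derivatives are $\lesssim e^n/\ell^2$. Both terms of $c_2$ are non-negative, and hence at most $e^{l+1}$. It follows that $|\tilde u_\perp|\lesssim\ell$. Since the first two derivatives of $\ell$ are bounded, those of both terms are $\lesssim e^l$. This proves the claim.

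\medskip
4) As a function of $\tilde u$, the $(n,l)$ term of $F(x,\cdot)$ is supported in a ball of radius $\lesssim1+n$, and its $C^2$ norm is $\lesssim\Lambda(1+n)^{-6}e^{-2r}$. The $L^1$ norm of a Fourier transform is invariant under linear changes of variable. In three dimensions it is bounded by a constant times the Sobolev $H^2$ norm. Therefore
\begin{equation}
\int|W_{nl}(x,p)|\,dp\lesssim\Lambda(1+n)^{-9/2}e^{-2r}.
\end{equation}
Integration with $4\pi\sinh^2r\,dr$ over $r\leq n+3$ gives a bound $\lesssim\Lambda(1+n)^{-7/2}$. This is summable over $0\leq l\leq n$, and (\ref{upper}) follows.

\section*{Appendix C: Mixed states with positive Wigner function}

Let $\beta\neq0$ be a real, smooth, radial function on $\mathbb R^3$, supported in $|u|<1/2$. Set $G(u)=e^{-|u|}(\beta*\beta)(u)$ and $\hat G(p)=\int Ge^{-ip\cdot u}du$. Then $G$ is radial and supported in the unit ball. Its transform is a multiple of the convolution of $(1+|p|^2)^{-2}$ with the non-negative Schwartz function $\hat\beta^2$. Hence $\hat G(p)$ lies between two positive multiples of $(1+|p|)^{-4}$.

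For $k=1$, take the invariant kernel $G(\ell)/J(\ell)$. The eigenspace $-\Delta+1=n^2$ has dimension $n^2$ and zonal function $\sin n\ell/(n\sin\ell)$. On it, the kernel acts as multiplication by
\begin{equation}
\frac{4\pi}{n}\int_0^\pi G(\ell)\,\ell\sin n\ell\,d\ell=\hat G(n)>0 .
\end{equation}
Since $\sum n^2\hat G(n)<\infty$, it can be normalized to a stationary density operator. Its Wigner function is proportional to $\hat G(p)>0$.

For $k=-1$, take
\begin{equation}\label{mixed}
\rho(y,z)\propto\frac{G(\ell/\varepsilon)}{J(\ell)\cosh^2r_1\cosh^2r_2}.
\end{equation}
By radial Fourier inversion, $G(\ell/\varepsilon)/J(\ell)$ is the kernel of the positive operator $\varepsilon^3\hat G(\varepsilon V)$. Thus (\ref{mixed}) is a continuous positive kernel with integrable diagonal, and it can be normalized to a density operator. By (\ref{cosines}), $F$ is proportional to $G(u/\varepsilon)\,\Psi_x(u)/\cosh^4r$, where
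\begin{equation}
\Psi_x(u)=\big[\cosh^2(\ell/2)-\tanh^2r\,\sinh^2(\ell/2)\,u_\parallel^2/\ell^2\big]^{-2}.
\end{equation}
This function is even and equals one at $u=0$. Its derivatives are locally bounded, uniformly in $x$.

Let $\vartheta$ be a smooth even cutoff equal to one on the unit ball, and put $e_x(u)=\vartheta(u)[\Psi_x(\varepsilon u)-1]$. As $\varepsilon\to0$, $e_x$ tends to zero with all its derivatives, uniformly in $x$. The Fourier transform of $G(u)\Psi_x(\varepsilon u)$ is real and equals $\hat G+(2\pi)^{-3}\hat G*\hat e_x$. Moreover,
\begin{equation}
|\hat G*\hat e_x(p)|\leq C\,\hat G(p)\int(1+|q|)^4|\hat e_x(q)|\,dq ,
\end{equation}
and the integral tends to zero uniformly in $x$. Hence $W>0$ everywhere when $\varepsilon$ is small enough.

\end{document}
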